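\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\slab}{\mathbb S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}
\title[Minimax estimation of a diffusivity interface]
{Minimax estimation of a diffusivity interface for stochastic heat equations based on local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a stochastic heat equation in $d$ space dimensions whose diffusivity jumps across an unknown interface. The solution is observed over a fixed time interval through local measurements of resolution $\delta$. The best known rate for the interface is $\delta$, the size of one cell. We first locate the interface to this accuracy by a minimum contrast estimator based on temporal quadratic variations, and then refine it using only the nearby cells. The refined estimator has rate $\delta^2$ for $d=1$. For $d\ge2$ and a $\beta$-H\"older graph with $\beta\ge1$, it has rate $\delta^{\beta}\vee\delta^{\beta(d+3)/(2\beta+d-1)}$. For kernels supported in the interior of a cell, we show that these rates are minimax optimal: exactly if $d=1$ or $\beta\ge2$, and up to a logarithmic factor otherwise.
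\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Our model is the stochastic partial differential equation (SPDE)
\begin{align}
\dd X_t(x)&=\nabla\cdot\bigl(\vartheta(x)\nabla X_t(x)\bigr)\dd t+\dd W_t(x),
\quad (t,x)\in[0,T]\times(0,1)^d,\label{spde}\\
X_0&=0,\qquad X_t=0\ \text{ on }\partial(0,1)^d,\nonumber
\end{align}
where $d\ge1$, $T>0$ is fixed and $W$ is a cylindrical Brownian motion. Writing $x=(y,z)\in\RR^{d-1}\times\RR$, the diffusivity is
\[
\vartheta(y,z)=\theta_-\ \text{ for }z<\tau(y),\qquad
\vartheta(y,z)=\theta_+\ \text{ for }z>\tau(y).
\]
The pair $\theta=(\theta_-,\theta_+)$ and the function $\tau$ are unknown. For $d=1$, $\tau$ is a single change point. Let $\delta=1/n$, $n\in\mathbb N$, and $x_i=(y_i,z_i)=i-(\frac12,\ldots,\frac12)$ for $i\in\{1,\ldots,n\}^d$. Given a kernel $K$, we observe the local measurements
\begin{equation}\label{data}
X_{\delta,i}(t)=\langle X_t,K_{\delta,i}\rangle,\quad
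X^\Delta_{\delta,i}(t)=\langle X_t,\Delta K_{\delta,i}\rangle,\quad
K_{\delta,i}(x)=\delta^{-d/2}K(x/\delta-x_i),
\end{equation}
for all $i$ and $t\in[0,T]$, and we let $\delta\to0$.

Equation \eqref{spde} describes heat flow or diffusion in a medium made of two materials, such as a coated plate or a layered sediment. In such a medium one often wants to know where one material ends and the other begins. Every sensor has a finite resolution, so it is natural to ask whether the interface can be located more precisely than that resolution.

Most statistical work on parabolic SPDEs concerns constant or smooth coefficients. For observations on a space-time grid, we refer to Bibinger and Trabs \cite{BT}, Hildebrandt and Trabs \cite{HT}, Tonaki, Kaino and Uchida \cite{TKU,TKU26} and Bossert \cite{Bo}. Local measurements were introduced by Altmeyer and Rei\ss\ \cite{AR}. Altmeyer, Tiepner and Wahl \cite{ATW} found the optimal rates for constant coefficients in that scheme, and Pasemann and Rei\ss\ \cite{PR} treated noisy observations.

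The closest results are the following two. For $d=1$, Rei\ss, Strauch and Trottner \cite{RST} constructed an M-estimator from the data \eqref{data} with
\[
|\hat\tau-\tau|=O_p(\delta),\qquad |\hat\theta_\pm-\theta_\pm|=O_p(\delta^{3/2}).
\]
For $d\ge2$, Tiepner and Trottner \cite{TT} estimated the region occupied by one material. For a $\beta$-H\"older graph with $\beta\le1$, the expected volume of the misclassified region is $O(\delta^\beta)$. Both estimators place the interface on the grid, so their worst-case error is at least of order $\delta$, however smooth $\tau$ is. In image analysis with a regular design this barrier cannot be overcome, see Korostelev and Tsybakov \cite{KT}. For the SPDE, to our knowledge, neither a faster estimator nor a lower bound has been given, and the optimal rate has remained open.

We show that the cell size is not a barrier, and that the optimal rate is
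\begin{equation}\label{rate}
r_\delta=\begin{cases}
\delta^2,& d=1,\\
\delta^\beta,& d\ge2,\ 1\le\beta<2,\\
\delta^{\beta(d+3)/(2\beta+d-1)},& d\ge2,\ \beta\ge2.
\end{cases}
\end{equation}
The upper bound holds for every kernel in $H^2(\RR^d)$ supported in a cell. The lower bounds need the support to lie in the open cell, and in the middle case they lose a power of $\log(1/\delta)$.

The two-step layout of our estimator follows Tonaki, Kaino and Uchida \cite{TKU}, who build on \cite{BT}. They express the mean of a temporal quadratic variation as a spectral sum that depends, to leading order, only on local quantities, and fit it by minimum contrast. They then use the fit to construct one-dimensional projections of the field, whose quadratic variations give the remaining parameters. In our setting the first fit selects the projections that lie near the interface. Our quadratic variations resemble theirs, but we weight the increments exponentially, which turns the spectral sum into a resolvent. The resolvent is monotone in $\vartheta$, and it changes linearly when the interface moves by a small fraction of a cell.

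We also borrow two ideas from electrical impedance tomography: the energy inequalities of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ik}, and the counting argument of Mandache \cite{Ma} and Di Cristo and Rondi \cite{DR}. The lower bound on a covariance in Lemma \ref{lem7} is in the spirit of \cite{ATW}.

Section \ref{sec2} fixes the setting and introduces the quadratic variations. Section \ref{sec3} defines the estimators and states the upper and lower bounds. All proofs are in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
Fix $0<\theta_*<\theta^*$, $0<\varkappa\le\theta^*-\theta_*$, $\beta\ge1$ and $L>0$, and set
\[
\Theta=\{\theta\in[\theta_*,\theta^*]^2:|\theta_+-\theta_-|\ge\varkappa\}.
\]
With $k=\lceil\beta\rceil-1$, let $[\tau]_\beta$ be the largest $(\beta-k)$-H\"older constant among the partial derivatives of $\tau$ of order $k$. Let $\Sigma$ be the set of $L$-Lipschitz functions $\tau:[0,1]^{d-1}\to[\frac14,\frac34]$ with $[\tau]_\beta\le L$. For $d=1$, we put $\Sigma=[\frac14,\frac34]$, and all norms of $\tau$ are absolute values. Note that $\|\tau-\tau'\|_{L^1}$ is the volume of the region between the two graphs.

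\begin{asm}\label{asm1}
$K\in H^2(\RR^d)$, $\|K\|_{L^2}=1$ and $\supp K\subset[-\frac12,\frac12]^d$.
\end{asm}
\begin{asm}\label{asm2}
$\supp K\subset(-\frac12,\frac12)^d$.
\end{asm}

It is convenient to rescale so that the cells have side one. Put
\[
D=(0,n)^d,\quad T_n=n^2T,\quad K_i=K(\cdot-x_i),\quad \gamma(y)=n\tau(y/n).
\]
Let $\Sigma_n$ be the image of $\Sigma$ under $\tau\mapsto\gamma$. Its elements are $L$-Lipschitz and satisfy $[\gamma]_\beta\le L\delta^{\beta-1}$. From now on $\vartheta=\vartheta_{\theta,\gamma}$ is the rescaled diffusivity, and $A=\nabla\cdot\vartheta\nabla$ is the self-adjoint operator on $L^2(D)$ with form domain $H_0^1(D)$. The solution of \eqref{spde} is understood in the mild sense, so that
\begin{equation}\label{Y}
Y_i(t):=\delta^{-1}X_{\delta,i}(\delta^2t)=\int_0^t\langle \ee^{(t-s)A}K_i,\dd W_s\rangle,\quad t\in[0,T_n].
\end{equation}
Here $W$ is now a cylindrical Brownian motion on $L^2(D)$, with filtration $\{\mathscr F_t\}$. The process $\delta X^\Delta_{\delta,i}(\delta^2t)$ is given by the same formula with $\Delta K_i$ in place of $K_i$. The functions $K_i$ are orthonormal.

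For $\lambda\in[1,2]$, we define the exponentially weighted increment and its quadratic variation by
\[
Z_{i,\lambda}(t)=Y_i(t)-\lambda\int_0^t\ee^{-\lambda(t-r)}Y_i(r)\dd r,\qquad
V_i(s)=\frac2s\int_1^2\int_s^{2s}Z_{i,\lambda}(t)^2\,\dd t\,\dd\lambda .
\]
We will compare $V_i(s)$ with
\[
F_i(\theta,\gamma)=\int_1^2\langle(\lambda-A)^{-1}K_i,K_i\rangle\,\dd\lambda .
\]
For a constant diffusivity $a$ on $\RR^d$, the corresponding value is
\[
m(a)=\int_1^2\langle(\lambda-a\Delta)^{-1}K,K\rangle_{L^2(\RR^d)}\dd\lambda .
\]
By Plancherel's theorem, $m'$ is negative and bounded away from zero on $[\theta_*,\theta^*]$.

\begin{rmk}
The mean square of an ordinary increment over a time $t$ involves the spectral function $(1-\ee^{-ta})/a$, as in \cite{BT,TKU}. The weights replace it by $1/(\lambda+a)$, for which a variational formula is available. We average over $\lambda$ because, for one value of $\lambda$, the function $(\lambda-A)^{-1}K_i$ may have compact support and miss the interface.
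\end{rmk}

\section{Main results}\label{sec3}
Constants $c,C,C_0,\ldots$ are positive and depend only on $d,T,K,\theta_*,\theta^*,\varkappa,\beta,L$, and $n$ is assumed large enough in terms of these. In particular, all bounds are uniform over $\Theta\times\Sigma$.

\subsection{Estimation of the interface}
The quadratic variations behave like weakly dependent observations of the $F_i$ with noise level $\delta$.

\begin{prop}\label{prop1}
Suppose Assumption \ref{asm1} holds, and let $s\in\{T_n/8,T_n/2\}$. If $I$ is an $\mathscr F_{s/2}$-measurable set of at most $N$ indices, then
\[
\EE\biggl[\Bigl(\sum_{i\in I}\bigl(V_i(s)-F_i(\theta,\gamma)\bigr)\Bigr)^2\biggr]\le CN\delta^2 .
\]
\end{prop}

The first step uses the data up to time $T_n/4$. Let $I_-$ and $I_+$ be the sets of $i$ with $\delta y_i\in[\frac14,\frac34]^{d-1}$ and with $\delta z_i\in[\frac1{12},\frac16]$ and $\delta z_i\in[\frac56,\frac{11}{12}]$, respectively. Define
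\[
\hat\theta_\pm\in\operatorname*{argmin}_{a\in[\theta_*,\theta^*]}
\Bigl|\frac1{|I_\pm|}\sum_{i\in I_\pm}V_i(T_n/8)-m(a)\Bigr|,\qquad
\tilde\gamma\in\operatorname*{argmin}_{\gamma'\in\Sigma_n}\max_i\bigl|V_i(T_n/8)-F_i(\hat\theta,\gamma')\bigr| .
\]
Here and below a continuous contrast is minimized over a compact set, and we choose the minimizer measurably.

\begin{thm}\label{th1}
Under Assumption \ref{asm1}, $\EE|\hat\theta-\theta|^2\le C\delta^{d+2}$. Moreover, there is $C_0$ such that
$P(\|\tilde\gamma-\gamma\|_\infty>C_0)\le C(p)\delta^p$ for every $p\ge1$.
\end{thm}

Thus $\tilde\gamma$ is correct to within a bounded number of cells. In the second step we discard all cells that are far from $\tilde\gamma$. Put $\ell=1+L\sqrt d$, let $\rho$ be the constant of Lemma \ref{lem3} below for $E=2C_0$, and set
\[
H=\max\Bigl\{4\lceil\rho\rceil,\ \bigl\lfloor\delta^{\frac{d+3}{2\beta+d-1}-1}\bigr\rfloor\Bigr\}.
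\]
Partition $[0,n]^{d-1}$ into a grid $\mathcal B$ of boxes with integer side lengths between $H$ and $2H$. For $B\in\mathcal B$, let $J_B$ be the set of column centres $y_i\in B$ at distance at least $\rho$ from the boundary of $[0,n]^{d-1}$, and let
\[
I_B=\{i:\ y_i\in J_B,\ |z_i-\tilde\gamma(y_i)|\le C_0+\ell+1\}.
\]
For $d=1$ there is one box and one column, and we set $H=1$. In all cases $cH^{d-1}\le|J_B|\le|I_B|\le CH^{d-1}$. The contrast function is
\[
U(\gamma')=\sum_{B\in\mathcal B}\biggl(\frac1{|J_B|}\sum_{i\in I_B}\bigl(V_i(T_n/2)-F_i(\hat\theta,\gamma')\bigr)\biggr)^2 .
\]
Let $\hat\gamma$ minimize $U$ over $\{\gamma'\in\Sigma_n:\|\gamma'-\tilde\gamma\|_\infty\le C_0\}$, and put $\hat\tau(y)=\delta\hat\gamma(y/\delta)$.

\begin{thm}\label{th2}
Under Assumption \ref{asm1}, with $r_\delta$ as in \eqref{rate},
\[
\sup_{(\theta,\tau)\in\Theta\times\Sigma}\EE\|\hat\tau-\tau\|_{L^2}^2\le Cr_\delta^2 .
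\]
\end{thm}

\begin{rmk}
The estimator does not use the processes $X^\Delta_{\delta,i}$, which the estimators of \cite{RST,TT} need. The rate can be read as follows. Each of the $\delta^{-(d-1)}$ columns gives the height of the interface with an error of $\delta$ times the cell size. Nonparametric regression with this many design points and noise level $\delta^2$ has the rate in \eqref{rate}. In the plane, for instance, the rate is $\delta^2$ for $\beta=2$ and approaches $\delta^{5/2}$ as $\beta\to\infty$.
\end{rmk}

\subsection{Lower bounds}
In the next theorem the infimum is over all estimators based on both families of processes in \eqref{data}, and $\theta$ may be known.

\begin{thm}\label{th3}
Suppose Assumptions \ref{asm1} and \ref{asm2} hold, and fix $\theta\in\Theta$.
\begin{enumerate}
\item[(1)] If $d=1$ or $\beta\ge2$, then
\[
\liminf_{\delta\to0}\ \inf_{\check\tau}\ \sup_{\tau\in\Sigma}P\bigl(\|\check\tau-\tau\|_{L^1}\ge c\,r_\delta\bigr)>0 .
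\]
\item[(2)] If $d\ge2$ and $1\le\beta<2$, then the same holds with $r_\delta(\log\frac1\delta)^{-C}$ in place of $r_\delta$.
\end{enumerate}
\end{thm}

\begin{rmk}
In case (1), the minimax risk is therefore of exact order $r_\delta$, both in $L^1$ and in $L^2$. Case (2) with $\beta=1$ shows that the rate of \cite{TT} for Lipschitz interfaces is optimal up to a logarithmic factor. We do not remove this factor. We also do not treat $\beta<1$, a vanishing jump, or lower bounds for kernels whose support reaches the boundary of the cell, and we make no claim about the cost of computing $\hat\tau$.
\end{rmk}

\section{Proofs}\label{sec4}
The following conventions are used throughout.
\begin{enumerate}
\item[1.] $a\lesssim b$ means $a\le Cb$. An unmarked norm is an $L^2$ norm or an operator norm, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.
\item[2.] A function $\gamma:[0,n]^{d-1}\to[n/8,7n/8]$ is \emph{admissible} if it is $L$-Lipschitz. When $\theta$ is fixed, we write $F_i(\gamma)$ for $F_i(\theta,\gamma)$.
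\item[3.] $u_{i,\lambda}=(\lambda-A)^{-1}K_i$ and $f_{i,\lambda}(\vartheta)=\langle u_{i,\lambda},K_i\rangle$. We use that
\begin{equation}\label{var}
f_{i,\lambda}(\vartheta)=\max_{v\in H_0^1(D)}\Bigl\{2\langle K_i,v\rangle-\int_D\bigl(\vartheta|\nabla v|^2+\lambda v^2\bigr)\Bigr\},
\end{equation}
and that the expression in braces falls short of the maximum by $\int_D(\vartheta|\nabla w|^2+\lambda w^2)$, where $w=v-u_{i,\lambda}$.
\end{enumerate}

\subsection{Proofs of lemmas}

\begin{lem}\label{lem1}
Let $\vartheta,\vartheta'$ take values in $[\theta_*,\theta^*]$, let $\lambda\in[1,2]$, and let $u=u_{i,\lambda}$ correspond to $\vartheta$.
\begin{enumerate}
\item[(1)] $\int_D\ee^{c|x-x_i|}(u^2+|\nabla u|^2)\dd x\le C$.
\item[(2)] If the ball of radius $R$ around $x_i$ lies in $D$ and $\vartheta=a$ on it, then $|F_i-m(a)|\le C\ee^{-cR}$.
\item[(3)] We have
\[
\int_D(\vartheta-\vartheta')|\nabla u|^2\le f_{i,\lambda}(\vartheta')-f_{i,\lambda}(\vartheta)\le\int_D\frac{\vartheta}{\vartheta'}(\vartheta-\vartheta')|\nabla u|^2 .
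\]
In particular, $|F_i(\theta,\gamma)-F_i(\theta',\gamma)|\lesssim|\theta-\theta'|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi$ be bounded and Lipschitz with $\theta^*|\nabla\varphi|^2\le1/2$, and put $v=\ee^\varphi u$. Testing the equation for $u$ with $\ee^{2\varphi}u$ gives
\[
\int_D\bigl(\vartheta|\nabla v|^2+(\lambda-\vartheta|\nabla\varphi|^2)v^2\bigr)=\langle\ee^\varphi K_i,v\rangle .
\]
Take for $\varphi$ truncations of a small multiple of $|x-x_i|$. The same argument applies on $\RR^d$.

(2) We may assume $R\ge d+2$. Consider \eqref{var} and its analogue on $\RR^d$ with diffusivity $a$. Multiply either maximizer by a cutoff that is supported in the ball and equals one on the ball of radius $R-1$. The product is allowed in both problems and has the same value in both. By (1), this value is within $C\ee^{-cR}$ of the maximum it came from.

(3) The first inequality follows by inserting $v=u$ in \eqref{var} for $\vartheta'$. For the second, write $\langle K_i,v\rangle=\int(\vartheta\nabla u\cdot\nabla v+\lambda uv)$ and maximize pointwise over $v$ and $\nabla v$. This gives $f_{i,\lambda}(\vartheta')\le\int(\vartheta^2|\nabla u|^2/\vartheta'+\lambda u^2)$.
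\end{proof}

\begin{lem}\label{lem2}
Fix $E>0$. If $\gamma$ and $\gamma+q$ are admissible and $\|q\|_\infty\le E$, then, with $C$ depending also on $E$,
\[
|F_i(\gamma+q)-F_i(\gamma)|\le C\operatorname*{ess\,sup}_y\ \ee^{-c|y-y_i|}\bigl(|q(y)|+|\nabla q(y)|\bigr).
\]
\end{lem}

\begin{proof}
Put $w=|q|+|\nabla q|$, $\chi(s)=(1-|s|/2E)_+$ and
\[
\Psi(y,z)=\bigl(y,\ z+\chi(z-\gamma(y))q(y)\bigr).
\]
This is a bi-Lipschitz map of $D$ onto itself, with Jacobian $J\in[\frac12,\frac32]$. It satisfies $|D\Psi-\mathrm{Id}|\lesssim w(y)\lesssim1$ and $\vartheta_{\theta,\gamma+q}\circ\Psi=\vartheta_{\theta,\gamma}$. Let $u=u_{i,\lambda}$ correspond to $\gamma$. Inserting $u\circ\Psi^{-1}$ in \eqref{var} for $\gamma+q$ and changing variables, we obtain
\[
f_{i,\lambda}(\vartheta_{\theta,\gamma+q})\ge f_{i,\lambda}(\vartheta_{\theta,\gamma})
-2\|J\,K_i\circ\Psi-K_i\|\,\|u\|-C\int_Dw(y)\bigl(u^2+|\nabla u|^2\bigr).
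\]
The map $\Psi$ preserves vertical lines and $K\in H^1$. Hence $\|J\,K_i\circ\Psi-K_i\|$ is at most a constant times the supremum of $w$ over the base of the $i$th cell. Lemma \ref{lem1} (1) bounds the last integral. Exchanging $\gamma$ and $\gamma+q$ and integrating over $\lambda$ gives the claim.
\end{proof}

The next lemma is the source of the accuracy below the cell size.

\begin{lem}\label{lem3}
For $E>0$ there are $\rho,c>0$ with the following property. Let $\theta\in\Theta$, $\varsigma=\operatorname{sign}(\theta_+-\theta_-)$ and $0<\varepsilon\le E$, and let $\gamma$ and $\gamma+\varepsilon$ be admissible. Then $\varsigma(F_i(\gamma+\varepsilon)-F_i(\gamma))\ge0$ for every $i$. If $\dist(x_i,\partial D)\ge\rho$ and $\ell\le\gamma(y_i)-z_i\le\ell+1$, then
\[
\varsigma\bigl(F_i(\gamma+\varepsilon)-F_i(\gamma)\bigr)\ge c\,\varepsilon .
\]
\end{lem}

\begin{proof}
Let $u_\lambda=u_{i,\lambda}$ correspond to $\gamma$, and let $S_\varepsilon=\{\gamma(y)<z<\gamma(y)+\varepsilon\}$. Both bounds in Lemma \ref{lem1} (3) have the sign $\varsigma$, so
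\begin{equation}\label{mono}
\varsigma\bigl(F_i(\gamma+\varepsilon)-F_i(\gamma)\bigr)\ge c\int_1^2\|\nabla u_\lambda\|^2_{L^2(S_\varepsilon)}\dd\lambda .
\end{equation}
This proves the first claim.

Under the conditions of the second claim, the $i$th cell lies below the graph of $\gamma$. With $R=\ell+1+L+E$, the set $O=\{|y-y_i|<1,\ R<z-z_i<R+1\}$ lies above the graph of $\gamma+\varepsilon$. Put $\psi=\min\{1,(z-\gamma(y))_+/\varepsilon\}$. Since $\psi K_i=0$, testing the equation for $u_\lambda$ with $\psi u_\lambda$ gives
\[
\int_Ou_\lambda^2\le\int_D\psi\bigl(\vartheta|\nabla u_\lambda|^2+\lambda u_\lambda^2\bigr)
=-\int_D\vartheta u_\lambda\nabla u_\lambda\cdot\nabla\psi
\lesssim\varepsilon^{-1}\|u_\lambda\|_{L^2(S_\varepsilon)}\|\nabla u_\lambda\|_{L^2(S_\varepsilon)} .
\]
Moreover, $\|u_\lambda\|^2_{L^2(S_\varepsilon)}\le\varepsilon\int\sup_zu_\lambda^2\,\dd y\le2\varepsilon\|u_\lambda\|\|\partial_zu_\lambda\|\lesssim\varepsilon$. Therefore
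\[
\|\nabla u_\lambda\|^2_{L^2(S_\varepsilon)}\ge c\,\varepsilon\Bigl(\int_Ou_\lambda^2\Bigr)^2 .
\]
By \eqref{mono} and Jensen's inequality, it remains to find $\rho$ and $c$ such that
\begin{equation}\label{reach}
\int_1^2\int_Ou_\lambda^2\,\dd x\,\dd\lambda\ge c .
\end{equation}

Suppose there are none, and translate $x_i$ to the origin. We obtain a sequence of problems whose domains exhaust $\RR^d$ and along which the left side of \eqref{reach} tends to zero. Along a subsequence, $\theta$ converges and the graphs converge locally uniformly to a Lipschitz graph. The diffusivities then converge almost everywhere. So for each $\lambda$ the solutions converge weakly in $H^1(\RR^d)$ to the unique solution $v_\lambda$ of $(\lambda-\nabla\cdot\vartheta\nabla)v_\lambda=K$ for the limiting $\vartheta$. By Fatou's lemma, $v_\lambda=0$ on $O$ for almost every $\lambda$.

For such $\lambda$, the function $v_\lambda$ is analytic in the connected region above the graph, and hence vanishes there. It follows that $(\lambda-\theta_-\Delta)v_\lambda=K$ on all of $\RR^d$. By analyticity again, $v_\lambda=0$ on $\{z>1/2\}$. Let $\widehat K(\xi,z)$ be the Fourier transform of $K$ in $y$. Solving the resulting ordinary differential equation in $z$, we get for almost every $\xi$
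\[
\int\ee^{\kappa z}\widehat K(\xi,z)\,\dd z=0,\qquad\kappa=\sqrt{\lambda/\theta_-+|\xi|^2},
\]
for almost every $\lambda\in[1,2]$. The integral is an entire function of $\kappa$, so $K=0$. This contradicts $\|K\|=1$.
\end{proof}

\begin{lem}\label{lem4}
Let $\theta\in\Theta$, and let $\gamma,\gamma'\in\Sigma_n$ both lie within $C_0$ of $\tilde\gamma$ in the supremum norm. Put $\Delta_B=|J_B|^{-1}\sum_{i\in I_B}(F_i(\gamma')-F_i(\gamma))$. Then
\[
\frac{\|\gamma'-\gamma\|^2}{n^{d-1}}\lesssim\frac1{|\mathcal B|}\sum_{B\in\mathcal B}\Delta_B^2+H^{2\beta}\delta^{2\beta-2},
\]
where the last term is absent for $d=1$.
\end{lem}

\begin{proof}
Put $q=\gamma'-\gamma$ and fix a column $y\in J_B$. We pass from $\gamma$ to $\gamma'$ by way of the vertical translate $\gamma+q(y)$.

The column contains a bounded number of indices of $I_B$. One of them satisfies $\ell\le\min\{\gamma(y),\gamma'(y)\}-z_i\le\ell+1$. Apply Lemma \ref{lem3} to the translation, and Lemma \ref{lem2} with $E=4C_0$ to the difference $q-q(y)$. This gives
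\begin{equation}\label{column}
\sum_{i\in I_B:\,y_i=y}\bigl(F_i(\gamma')-F_i(\gamma)\bigr)=c_y\,q(y)+e_y,\qquad\varsigma c_y\ge c .
\end{equation}
Bounding $|q(y')-q(y)|$ by the gradient along the segment from $y$ to $y'$, and decreasing $c$, we have
\[
|e_y|\lesssim N_B:=\operatorname*{ess\,sup}_{y'}\ \ee^{-c\dist(y',B)}|\nabla q(y')| .
\]
For $d=1$ we have $e_y=0$, and the proof is finished.

Let $d\ge2$. The $c_y$ have a common sign, so averaging \eqref{column} over $J_B$ yields $\min_B|q|\lesssim|\Delta_B|+N_B$. Hence $\sup_B|q|\lesssim|\Delta_B|+HN_B$. Summing the exponential weights gives $\sum_BN_B^2\lesssim\sum_B\|\nabla q\|^2_{L^\infty(B)}$. Thus
\begin{equation}\label{stab1}
\frac{\|q\|^2}{n^{d-1}}\lesssim\frac1{|\mathcal B|}\sum_B\Delta_B^2+\frac{H^2}{|\mathcal B|}\sum_B\|\nabla q\|^2_{L^\infty(B)} .
\end{equation}

Let $\Lambda\ge1$ be a constant. Since $H/n\to0$, we can partition $[0,n]^{d-1}$ into cubes $Q$ of a common side $w\in[\Lambda H,2\Lambda H]$. Taylor's formula and the equivalence of norms on polynomials of degree less than $\beta$ give
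\[
\|\nabla q\|^2_{L^\infty(Q)}\lesssim w^{-2}|Q|^{-1}\|q\|^2_{L^2(Q)}+w^{2\beta-2}[q]_\beta^2 .
\]
The boxes that meet $Q$ have total volume at most $C|Q|$. So the last term of \eqref{stab1} is at most
\[
C\Lambda^{-2}\frac{\|q\|^2}{n^{d-1}}+C\Lambda^{2\beta-2}H^{2\beta}\delta^{2\beta-2},
\]
with $C$ independent of $\Lambda$. For large $\Lambda$, the first summand is absorbed by the left side of \eqref{stab1}.
\end{proof}

\subsection{Proofs of Proposition \ref{prop1}, Theorems \ref{th1} and \ref{th2}}

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
By Jensen's inequality we may work with a fixed $\lambda$. From \eqref{Y},
\[
Z_{i,\lambda}(t)=\int_0^t\langle\phi(t-r,-A)K_i,\dd W_r\rangle,\qquad
\phi(t,a)=\ee^{-\lambda t}-a\int_0^t\ee^{-\lambda(t-r)-ar}\dd r ,
\]
since the Laplace transform of the filter is $p/((p+\lambda)(p+a))$. On the imaginary axis this transform has modulus at most one, and Plancherel's theorem gives
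\[
\int_0^\infty\phi(t,a)^2\dd t=\frac1{2(\lambda+a)} .
\]
Splitting the integral in $\phi$ at $t/2$ shows that $|\phi(t,a)|\le2\ee^{-t/2}+a\ee^{-at/2}$. Let $a_k$ be the eigenvalues of $-A$. They dominate $\theta_*$ times the Dirichlet eigenvalues of $-\Delta$ on $D$. As the $K_i$ are orthonormal and $s$ is of order $n^2$,
\[
b:=\sum_i\int_{s/2}^\infty\|\phi(t,-A)K_i\|^2\dd t\le8n^d\ee^{-s/2}+2\sum_ka_k\ee^{-a_ks/2}\lesssim\delta^2 .
\]

For $t\in[s,2s]$, write $Z_{i,\lambda}=Z_i^0+Z_i^1$, where $Z_i^0$ is the part of the stochastic integral over $[0,s/2]$. Then
\[
\sum_i\bigl|2\EE Z_i^1(t)^2-f_{i,\lambda}\bigr|\le2b .
\]
The variable $M=s^{-1}\int_s^{2s}\sum_iZ_i^0(t)^2\dd t$ satisfies $\EE M\le b$. Being the squared norm of a centred Gaussian element, it also satisfies $\EE M^2\le3b^2$.

Given $\mathscr F_{s/2}$, the family $Z=(Z_{i,\lambda})_{i\in I}$ is a Gaussian element of $L^2([s,2s];\RR^I)$. Its mean $\mu$ has $\|\mu\|^2\le sM$, and its covariance operator $\Gamma$ has $\operatorname{tr}\Gamma\le sN/2$. The bound on the Laplace transform and the orthonormality of the $K_i$ give $\|\Gamma\|\le1$. The conditional variance of $\|Z\|^2$ is therefore
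\[
2\operatorname{tr}\Gamma^2+4\langle\Gamma\mu,\mu\rangle\le sN+4sM .
\]
The conditional mean of $(2/s)\|Z\|^2$ differs from $\sum_{i\in I}f_{i,\lambda}$ by at most $2b+2M$. The mean squared error is thus at most $C(N/s+b/s+b^2)\lesssim N\delta^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
The centres of the cells in $I_\pm$ are at distance at least $n/12$ from the interface and from $\partial D$. By Lemma \ref{lem1} (2), $|F_i-m(\theta_\pm)|\lesssim\ee^{-cn}$ for these cells. Since $|I_\pm|\ge cn^d$ and $|m'|\ge c$, Proposition \ref{prop1} gives the first claim.

Let $e=\max_i|V_i(T_n/8)-F_i(\theta,\gamma)|$. Each difference lies in the sum of the Wiener chaoses of order at most two. By hypercontractivity \cite[Theorem 5.10]{Ja} and Proposition \ref{prop1}, its $L^p$ norm is at most $C(p)\delta$. A union bound shows that, for any fixed $c>0$, $P(e>c)$ is smaller than every power of $\delta$. We also have $|\hat\theta-\theta|\lesssim e+\ee^{-cn}$. By the definition of $\tilde\gamma$ and Lemma \ref{lem1} (3),
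\begin{equation}\label{coarse}
\max_i|F_i(\theta,\tilde\gamma)-F_i(\theta,\gamma)|\lesssim e+\ee^{-cn}.
\end{equation}

Put $\varpi=\min_\Theta|m(\theta_+)-m(\theta_-)|>0$, and choose $R$ so that the bound in Lemma \ref{lem1} (2) is at most $\varpi/4$. Both graphs are $L$-Lipschitz. So there is $C_0$, depending on $R$, $L$ and $d$, such that if $\|\tilde\gamma-\gamma\|_\infty>C_0$, then some ball of radius $R$ around a point $x_i$ lies in $D$ and between the graphs. For this $i$, the difference in \eqref{coarse} is at least $\varpi/2$. This forces $e>c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Put
\[
\epsilon_B=|J_B|^{-1}\sum_{i\in I_B}\bigl(V_i(T_n/2)-F_i(\theta,\gamma)\bigr).
\]
The set $I_B$ is $\mathscr F_{T_n/4}$-measurable, so Proposition \ref{prop1} gives $\EE\epsilon_B^2\lesssim\delta^2H^{1-d}$.

On the event $\{\|\tilde\gamma-\gamma\|_\infty\le C_0\}$, we have $U(\hat\gamma)\le U(\gamma)$. By the triangle inequality and Lemma \ref{lem1} (3), the quantities $\Delta_B$ of Lemma \ref{lem4} with $\gamma'=\hat\gamma$ then satisfy
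\[
\sum_B\Delta_B^2\lesssim\sum_B\epsilon_B^2+|\mathcal B|\,|\hat\theta-\theta|^2 .
\]
On the complementary event, $\|\hat\tau-\tau\|\le1$. Since $\|\hat\tau-\tau\|^2=\delta^2n^{1-d}\|\hat\gamma-\gamma\|^2$, Lemma \ref{lem4} and Theorem \ref{th1} yield
\[
\EE\|\hat\tau-\tau\|^2\lesssim\delta^4H^{1-d}+\delta^{d+4}+(H\delta)^{2\beta},
\]
without the last term if $d=1$. For our choice of $H$, the right side is of order $r_\delta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
By Assumption \ref{asm2}, there is $g>0$ such that $\supp K$ is at distance at least $7g$ from the boundary of the unit cell. Put $z_0=\lfloor n/2\rfloor$, and define the following subsets of $D$:
\[
\slab=\{|z-z_0|<6g\},\qquad S=\{|z-z_0|<g\},\qquad
O_k=\{2kg\le|z-z_0|\le(2k+1)g\},\quad k=1,2 .
\]
All $K_i$ and $\Delta K_i$ vanish on $\slab$. We only consider interfaces $\gamma=z_0+q$ with $\|q\|_\infty<g$, and we write $P_q$ for the law of the observations.

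Let $\zeta_k(z)$ be smooth, equal to one for $|z-z_0|\le2kg$ and to zero for $|z-z_0|\ge(2k+1)g$. The operator $\mathcal C_k=\vartheta(2\zeta_k'\partial_z+\zeta_k'')$ is supported in $O_k$ and does not depend on $q$. It satisfies
\begin{equation}\label{comm}
A(\zeta_kv)=\zeta_kAv-\mathcal C_k^*v,
\end{equation}
where $\mathcal C_k^*=-\mathcal C_k$ is the formal adjoint. Let $G_q(t,x,x')$ be the heat kernel of $\nabla\cdot\vartheta\nabla$ on $\slab$ with Dirichlet boundary conditions.

\begin{lem}\label{lem5}
The following hold uniformly in $q$.
\begin{enumerate}
\item[(1)] On $[0,\infty)\times O_1\times O_2$, every partial derivative of $G_q$ of order $k\ge0$ is bounded by $(C(k+1)^2)^{k+1}\ee^{-ct-c|x-x'|}$ and vanishes at $t=0$.
\item[(2)] The operator $N(t):L^2(D)\to H^1(S)$ with kernel $\mathcal C_{2,x'}G_q(t,x,x')$ satisfies $\|N(t)\|_\HS\lesssim n^{(d-1)/2}\ee^{-ct}$.
\end{enumerate}
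\end{lem}

\begin{proof}
The Dirichlet kernel is dominated by the kernel on $\RR^d$. So Aronson's bound \cite{Ar} gives $G_q\lesssim t^{-d/2}\ee^{-c|x-x'|^2/t}$. The slab has bounded width, so its first eigenvalue is at least $c$, and $G_q\lesssim\ee^{-ct}$ for $t\ge2$. Using the first bound for $t\le2$ and the geometric mean of the two for $t\ge2$, we get
\begin{equation}\label{Gbound}
0\le G_q(t,x,x')\lesssim\ee^{-ct-c|x-x'|}\quad\text{for }|x-x'|\ge g/2 .
\end{equation}
Extend $G_q$ by zero to $t\le0$, and oddly across the lateral faces. Away from the diagonal, it solves a heat equation with constant coefficients in $(t,x')$ near $O_2$, and in $(t,x)$ near $O_1$. For such solutions, one space or time derivative costs a factor $Cr^{-2}$ when the neighbourhood is shrunk by $r\le1$. Applying this $k$ times with $r=c/k$ proves (1).

For $x'\in O_2$, put $v=\mathcal C_{2,x'}G_q(t,\cdot,x')$. The same estimate in $(t,x')$ alone shows that $v$ and $\partial_tv$ obey the upper bound in \eqref{Gbound} in absolute value on $\{|z-z_0|<2g\}$. There $\nabla\cdot\vartheta\nabla v=\partial_tv$, and $v$ vanishes on the lateral faces. Caccioppoli's inequality, with a cutoff in $z$, gives $\|v\|_{H^1(S)}\lesssim\ee^{-ct}$. Integrating the square over $x'\in O_2$ proves (2).
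\end{proof}

Let $f\in L^2((0,T_n)\times D)$ vanish on $\slab$. The rescaled field tested against $f$ is
\[
X(f)=\int_0^{T_n}\langle p_f(s),\dd W_s\rangle,\qquad\text{where}\quad-\partial_sp_f-Ap_f=f,\quad p_f(T_n)=0 .
\]
The observations are determined by countably many of these variables.

\begin{lem}\label{lem6}
If $\eta=\|q\|_\infty+\|\nabla q\|_\infty\le c$, then the Kullback--Leibler divergence satisfies
$\mathrm{KL}(P_q\|P_0)\lesssim\eta^2\delta^{-d-1}$.
\end{lem}

\begin{proof}
Let $\vartheta$, $A$, $N$ and $p=p_f$ correspond to the flat interface $z_0$, and let $p'$ correspond to $z_0+q$.

\emph{Step 1: flattening the interface.} Fix $\chi\in C_c^\infty(-g,g)$ with $\chi(0)=1$, and put $\Psi(y,z)=(y,z+\chi(z-z_0)q(y))$. Its Jacobian is $J=1+\chi'q$. Set $\tilde a=\vartheta J(D\Psi)^{-1}(D\Psi)^{-\mathsf T}$. The functions $J-1$, $\nabla J$ and $\tilde a-\vartheta\,\mathrm{Id}$ are supported in $S$ and bounded by $C\eta$.

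The function $\tilde p=p'\circ\Psi$ solves $-J\partial_s\tilde p-\nabla\cdot\tilde a\nabla\tilde p=f$, and the map $p'\mapsto J^{1/2}\tilde p$ is an isometry of $L^2$. Hence, under the interface $z_0+q$, the family $(X(f))_f$ has the law of $(\int\langle J^{1/2}\tilde p,\dd W\rangle)_f$.

Write $\tilde p=p/J+w$. Then $w(T_n)=0$ and
\[
-J\partial_sw-\nabla\cdot\tilde a\nabla w=\nabla\cdot\mathcal Mp,\qquad
\mathcal Mp=\tilde a\nabla(p/J)-\vartheta\nabla p .
\]
The field $\mathcal Mp$ is supported in $S$, and $\|\mathcal Mp\|\lesssim\eta\|p\|_{H^1(S)}$. Let $\mathcal S(t)$ be the semigroup of $J^{-1}\nabla\cdot\tilde a\nabla$, which is self-adjoint on $L^2(J\dd x)$. Expanding in its eigenfunctions gives
\begin{equation}\label{energy}
\int_0^\infty\|\mathcal S(t)J^{-1}\nabla\cdot\Phi\|^2\dd t\lesssim\|\Phi\|^2,\qquad\Phi\in L^2(D;\RR^d).
\end{equation}

\emph{Step 2: a representation that does not involve $f$.} By \eqref{comm} and $\zeta_2f=0$, we have $(-\partial_s-A)(\zeta_2p)=\mathcal C_2^*p$ on $\slab$. Therefore $p(s)=\int_s^{T_n}N(t-s)p(t)\dd t$ on $S$. Together with Duhamel's formula for $w$, this gives
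\[
J^{1/2}\tilde p(s)=p(s)+\int_s^{T_n}\mathcal V(t-s)p(t)\dd t,
\]
where
\[
\mathcal V(t)=(J^{-1/2}-1)N(t)+J^{1/2}\int_0^t\mathcal S(t-r)J^{-1}\nabla\cdot\mathcal MN(r)\,\dd r .
\]
By Minkowski's inequality, \eqref{energy} and Lemma \ref{lem5} (2),
\[
\Bigl(\int_0^\infty\|\mathcal V(t)\|_\HS^2\dd t\Bigr)^{1/2}
\lesssim\eta\Bigl(\int_0^\infty\|N(t)\|_\HS^2\dd t\Bigr)^{1/2}+\eta\int_0^\infty\|N(t)\|_\HS\dd t
\lesssim\eta\,n^{(d-1)/2}.
\]

\emph{Step 3: change of measure.} The process $h_t=\int_0^t\mathcal V(t-s)^*\dd W_s$ is adapted and takes values in $L^2(D)$. By the stochastic Fubini theorem,
\[
\int_0^{T_n}\langle J^{1/2}\tilde p,\dd W\rangle=\int_0^{T_n}\langle p(t),\dd W_t+h_t\dd t\rangle\quad\text{for every }f .
\]
So $P_q$ arises from the flat model by adding the drift $h$ to the noise. The relative entropy of a Brownian motion with adapted drift $h$, with respect to Wiener measure, is at most $\frac12\EE\int\|h_t\|^2\dd t$, see \cite[Proposition 1]{Le}. The cylindrical case follows by monotone convergence over finitely many coordinates. By the data processing inequality,
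$\mathrm{KL}(P_q\|P_0)\lesssim T_n\eta^2n^{d-1}\lesssim\eta^2\delta^{-d-1}$.
\end{proof}

For $\beta<2$ we compare two non-flat interfaces directly. In this case polynomial losses in $n$ do no harm.

\begin{lem}\label{lem7}
Suppose that all derivatives of $G_{\tilde q}-G_q$ of order at most three are bounded by $\epsilon$ on $[0,\infty)\times O_1\times O_2$, and that $n^{2d+9}\epsilon\le c$. Then $\mathrm{KL}(P_{\tilde q}\|P_q)\lesssim(n^{2d+9}\epsilon)^2$.
\end{lem}

\begin{proof}
Enumerate the $2n^d$ functions $K_i,\Delta K_i$ as $\mathcal K_a$, and the corresponding rescaled processes as $\mathcal Y_a$. Let $A$ and $\tilde A$ correspond to $q$ and $\tilde q$, and put
\[
\mathcal D_{ab}(t)=\langle(\ee^{t\tilde A}-\ee^{tA})\mathcal K_a,\mathcal K_b\rangle .
\]

\emph{Step 1: a bound for $\mathcal D$.} For $\lambda>0$, let $v=(\lambda-A)^{-1}\mathcal K_a$ and $\tilde v=(\lambda-\tilde A)^{-1}\mathcal K_b$. The Laplace transform of $\mathcal D_{ab}$ at $\lambda$ is $\int_S(\vartheta-\tilde\vartheta)\nabla v\cdot\nabla\tilde v$. Let $\mathcal R$ and $\tilde{\mathcal R}$ be the Dirichlet resolvents on $\slab$ at $\lambda$. By \eqref{comm}, $\zeta_2v=\mathcal R\mathcal C_2^*v$ and $\zeta_1\tilde v=\tilde{\mathcal R}\mathcal C_1^*\tilde v$. Both cutoffs equal one on $S$, so the same integral equals $\langle(\tilde{\mathcal R}-\mathcal R)\mathcal C_2^*v,\mathcal C_1^*\tilde v\rangle$.

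Put $\Gamma=\mathcal C_{1,x}\mathcal C_{2,x'}(G_{\tilde q}-G_q)$. Inverting the Laplace transform, we obtain
\[
\mathcal D_{ab}(t)=\iint_{r,s\ge0,\ r+s\le t}\ \iint_{O_1\times O_2}\Gamma(t-r-s,x,x')\,(\ee^{r\tilde A}\mathcal K_b)(x)\,(\ee^{sA}\mathcal K_a)(x')\,\dd x\,\dd x'\,\dd r\,\dd s .
\]
Since $\Gamma$ vanishes at time zero, $\mathcal D$ is continuously differentiable, $\mathcal D(0)=0$, and
\begin{equation}\label{Dbound}
\sup_{t\le2T_n}|\mathcal D_{ab}'(t)|\lesssim T_n^2n^{d-1}\epsilon .
\end{equation}

\emph{Step 2: comparison of the covariances.} For $\alpha\in C^1([0,T_n];\RR^{2n^d})$ with $\alpha(T_n)=0$, let $\mathcal Q(\alpha)$ and $\tilde{\mathcal Q}(\alpha)$ be the variances of $\int\alpha'\cdot\mathcal Y\,\dd t$ in the two models. The covariance functions of $\mathcal Y$ differ by $\frac12\int_{|t-s|}^{t+s}\mathcal D(r)\dd r$. Integrating by parts in $t$ and in $s$ gives
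\begin{equation}\label{Qdiff}
\tilde{\mathcal Q}(\alpha)-\mathcal Q(\alpha)=\frac12\iint\alpha(t)^{\mathsf T}\bigl(\mathcal D'(t+s)+\mathcal D'(|t-s|)\bigr)\alpha(s)\,\dd t\,\dd s .
\end{equation}

The functions $K$ and $\Delta K$ are linearly independent, because the Fourier transform of $K$ is analytic. We can therefore choose two smooth functions that are biorthogonal to them and supported at distance more than $6g$ from the boundary of the cell. Their translates $e_a$ satisfy $\langle e_a,\mathcal K_b\rangle=1_{a=b}$, and $Ae_a=\theta_\pm\Delta e_a$ is supported in one cell.

Let $p=p_f$ with $f=-\sum_a\alpha_a'\mathcal K_a$, so that $\mathcal Q(\alpha)=\|p\|^2$. Testing the equation for $p$ with $e_a$ gives
\[
\alpha_a(s)=\langle p(s),e_a\rangle-\int_s^{T_n}\langle p(t),Ae_a\rangle\,\dd t .
\]
Hence $\|\alpha\|^2\lesssim T_n^2\mathcal Q(\alpha)$.

Now take any finite $\mathcal Q$-orthonormal family of such functions $\alpha$. By \eqref{Dbound} and \eqref{Qdiff}, the matrix of $\tilde{\mathcal Q}-\mathcal Q$ in this family has Hilbert--Schmidt norm at most
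\[
CT_n^2\cdot T_nn^d\cdot T_n^2n^{d-1}\epsilon\lesssim n^{2d+9}\epsilon .
\]
For a symmetric matrix $M$ with $\|M\|_\HS\le1/2$, the divergence of $N(0,\mathrm{Id}+M)$ from $N(0,\mathrm{Id})$ is at most $\|M\|_\HS^2$. Letting the family increase proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th3}]
For $d=1$, compare $\tau=\delta z_0$ with $\tau=\delta z_0+\kappa\delta^2$. Here $q=\kappa\delta$, and Lemma \ref{lem6} bounds the divergence by $C\kappa^2$. The two-point bound \cite[Theorem 2.2]{Ts} gives the claim.

Let $d\ge2$. Fix a nonzero $\psi\in C_c^\infty((0,1)^{d-1})$. For $1/h\in\mathbb N$ and $\omega_k\in\{0,1\}$, put
\[
\tau_\omega(y)=\delta z_0+\kappa h^\beta\sum_{k\in\{0,\ldots,1/h-1\}^{d-1}}\omega_k\,\psi(y/h-k).
\]
For a small constant $\kappa$, these functions belong to $\Sigma$. The rescaled perturbations $q_\omega$ satisfy
\[
\|q_\omega\|_\infty\lesssim\kappa h^\beta/\delta,\qquad\|\nabla q_\omega\|_\infty\lesssim\kappa h^{\beta-1}.
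\]
By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Ts}, there is a set $\Omega$ of sequences $\omega$ that contains $0$, has $\log|\Omega|\ge ch^{1-d}$, and on which the $\tau_\omega$ are pairwise at $L^1$ distance at least $c\kappa h^\beta$.

(1) Let $\beta\ge2$ and $1/h=\lfloor\delta^{-(d+3)/(2\beta+d-1)}\rfloor$. Then $h\ge\delta$, so Lemma \ref{lem6} applies with $\eta\lesssim\kappa h^\beta/\delta\to0$. It gives
\[
\mathrm{KL}(P_{q_\omega}\|P_0)\lesssim\kappa^2h^{2\beta}\delta^{-d-3}\lesssim\kappa^2h^{1-d}.
\]
For small $\kappa$, this is at most $\frac1{10}\log(|\Omega|-1)$. Fano's inequality in the form of \cite[Theorem 2.5]{Ts} gives the lower bound $ch^\beta$, which is of order $r_\delta$.

(2) Let $1\le\beta<2$ and $1/h=n\lceil(\log n)^b\rceil$, with $b$ to be chosen. Then $\|q_\omega\|_\infty<g$ for large $n$. Put $\epsilon=n^{-2d-10}$. We count how many kernels $G_{q_\omega}$ can be told apart at precision $\epsilon$.

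By Lemma \ref{lem5} (1), all derivatives of order at most three are smaller than $\epsilon$ outside the part of $[0,\infty)\times O_1\times O_2$ where $t+|x-x'|\le C\log n$. Let $k=\lceil C\log n\rceil$. Cover that part by boxes of side at most $c_1/k$ contained in $[0,\infty)\times\overline O_1\times\overline O_2$. At most $n^{d-1}(\log n)^C$ boxes are needed.

On each box, expand the derivatives of order at most three around the centre, to degree $k-1$. By Lemma \ref{lem5} (1), the remainders are at most
\[
\bigl(C(k+4)^2\bigr)^{k+4}\,\frac{(Cc_1/k)^k}{k!}\le2^{-k}\le\epsilon,
\]
provided $c_1$ is small and the constant in $k$ is large.

To each $\omega$, assign the list of all derivatives of $G_{q_\omega}$ of order at most $k+3$ at the centres, rounded to multiples of $\epsilon$. There are at most $(k+4)^{2d+1}$ entries per box, and each takes at most $\exp(Ck\log k)$ values. The number of possible lists is therefore at most $\exp(n^{d-1}(\log n)^C)$, with $C$ independent of $b$.

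For large $b$ this is less than $|\Omega|$, so two distinct $\omega,\omega'\in\Omega$ have the same list. Their kernels satisfy the hypothesis of Lemma \ref{lem7} with $C\epsilon$ in place of $\epsilon$. Hence $\mathrm{KL}(P_{q_{\omega'}}\|P_{q_\omega})\lesssim n^{-2}$, while
\[
\|\tau_\omega-\tau_{\omega'}\|_{L^1}\ge c\,\delta^\beta(\log\tfrac1\delta)^{-b\beta}.
\]
The two-point bound completes the proof.
\end{proof}

\end{document}
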